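\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Proj}{\operatorname{Proj}}
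\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Invariant hypersurfaces and the singular locus]{Invariant hypersurfaces of endomorphisms and the dimension of the singular locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an endomorphism of degree $>1$ of a normal projective variety $X$ which is not a projective space. We prove that at most $\dim\Sing X+1$ ample Cartier prime divisors on $X$ are $f^{-1}$-stable. The bound is attained for every value of $\dim \Sing X$, and nothing is assumed about the type of the singularities. When $X$ is $\Q$-Gorenstein, we also show that any number of such divisors, if they are normal, exhibit $X$ as an iterated cone.
\end{abstract}

\subjclass[2020]{14E20, 14J45, 14F17, 32H50}
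\keywords{endomorphism, totally invariant divisor, projective space, cone}

\maketitle

\section{Introduction}

All varieties are defined over $\C$, and the empty set has dimension $-1$. The main results are Theorems \ref{ThA} and \ref{ThB}. Our terminology for singularities of pairs is that of \cite{KM}.

\begin{theorem}\label{ThA}
Let $f:X\to X$ be a surjective endomorphism, of degree $q^n>1$, of a normal projective variety of dimension $n\ge2$. Let $V_1,\dots,V_s$ be distinct prime divisors on $X$ such that:
\begin{itemize}
\item[(1)] every $V_i$ is Cartier, and at least one of them is ample; and
\item[(2)] $f^{-1}(V_i)=V_i$ for every $i$.
\end{itemize}
Suppose that
$$s\ \ge\ \dim\Sing X+2 .$$
Then $s\le n+1$ and, in suitable homogeneous coordinates,
$$X=\PP^n,\qquad V_i=\{X_i=0\},\qquad f=[X_1^q,\dots,X_s^q,F_{s+1},\dots,F_{n+1}]$$
for some forms $F_j$ of degree $q$.
\end{theorem}

D.-Q.~Zhang \cite[Theorem 1.1]{Zh} obtained this conclusion for $s\ge n+1$, assuming in addition that $X$ is log canonical around $\bigcup V_i$ and that the $V_i$ are numerically proportional. Theorem \ref{ThA} needs neither assumption, and it replaces $n+1$ by a threshold which is always at most $n$. The new threshold is optimal for every $n$ and every value of $\dim\Sing X$ (cf.~Example \ref{ex1}). The remaining hypotheses cannot be dropped (cf.~Remark \ref{rem}).

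Later work on this circle of problems has gone in two main directions. One treats the case where the number of divisors is maximal, or where $K_X+\sum V_i$ is numerically trivial; see Meng--Zhang \cite{MZ}, Zhong \cite{Zg} and Moraga--Y\'a\~nez--Yeong \cite{MYY}, and the earlier paper of Hwang--Nakayama \cite{HN}. The other assumes that $X$ is smooth. For a polarized endomorphism of a projective manifold, Broustet--H\"oring \cite{BH26} showed that a normal $f^{-1}$-stable divisor is smooth. On $\PP^n$, Luo--Meng \cite{LM} proved that all $f^{-1}$-stable subvarieties are linear, and Matsuzawa--Yoshikawa \cite{MY} proved that they are coordinate subspaces in a common coordinate system. We do not use these results; the case of divisors in the last two is recovered by Theorem \ref{ThA}.

Below the threshold, cones appear. Conditions (1) and (2) alone imply that $\Pic X=\Z H$ for an ample divisor $H$ (cf.~Proposition \ref{pic}). Put
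$$R:=\bigoplus_{k\ge0}H^0(X,\OO_X(kH)).$$

\begin{theorem}\label{ThB}
Let $X$, $f$ and $V_1,\dots,V_s$ be as in Theorem $\ref{ThA}$, satisfying $(1)$ and $(2)$, but with $s\ge1$ arbitrary. Assume that $K_X$ is $\Q$-Cartier. Then the following are equivalent.
\begin{itemize}
\item[(a)] Every $V_i$ is normal.
\item[(b)] Every $V_i$ is defined by an element $x_i\in R_1$, and $R$ is the polynomial ring $B[x_1,\dots,x_s]$ over a graded subring $B$.
\end{itemize}
\end{theorem}

For $s<n$, assertion (b) says that $X$ is the cone with vertex $\PP^{s-1}$ over the normal variety $V_1\cap\dots\cap V_s$. The divisors $V_i$ can be non-normal as soon as $s=\dim\Sing X+1$ (cf.~Example \ref{ex2}).

Since $\dim\Sing X\le n-2$ for normal $X$, Theorem \ref{ThA} gives:

\begin{corollary}\label{cor}
Let $X\not\simeq\PP^n$ be a normal projective variety of dimension $n\ge2$, and $f$ a surjective endomorphism of $X$ of degree $>1$. Then the number of $f^{-1}$-stable ample Cartier prime divisors on $X$ is at most $n-1$. It is at most $n-2$ if $X$ is smooth in codimension two, and at most one if $X$ has isolated singularities.
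\end{corollary}

\begin{setup}
{\bf Ingredients of the proofs.}
We start from the splitting of sheaves of logarithmic forms by the trace of $f$, which underlies the Bott vanishing theorems of Kawakami--Totaro \cite{KT} and Totaro \cite[Theorem 3.1]{To}. For Theorem \ref{ThB}, it produces a vector field vanishing along $V_i$. The passage from such a field to a cone follows Wahl \cite{Wa}.

For Theorem \ref{ThA}, we use the inequality on $s$ in two ways. First, the modules which measure bad singularities of $\Spec R$ have dimension at least $s$ unless they vanish. This shows that $X$ is $\Q$-factorial with rational singularities. Second, the Hilbert polynomial of a sheaf with trivial Chern classes away from $\Sing X$ is determined by its rank, up to terms of degree at most $\dim\Sing X$. The divisors $V_i$ supply $s-1$ zeros of this error term, so it vanishes. We deduce that the $V_i$ are normal, and Theorem \ref{ThB} applies.

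Several of these ideas have precedents. Counting zeros of Hilbert polynomials is the method of Kobayashi--Ochiai \cite{KO}. Residues are combined with logarithmic Bott vanishing by Kawakami--Sarkar--Witaszek \cite{KSW}, for Frobenius liftable pairs. In \cite[\S3]{MY}, a torsion sheaf is killed by factoring a split injection through a high power of an ideal, as we do in \ref{pfB}. Lemma \ref{supp} is modelled on Cartier modules in positive characteristic \cite{BB}. Lemma \ref{free} rests on Saito's theory \cite{Sa}, and is related to a question of Faber \cite{Fa} on free divisors.
\end{setup}

We have not been able to settle the following.

\begin{question}
Does Theorem \ref{ThB} hold when $K_X$ is not $\Q$-Cartier?
\end{question}

\begin{remark}\label{rem}
(1) The power maps of smooth toric varieties show that Theorem \ref{ThA} needs an ample $V_i$. On $\PP^1\times\PP^1$ they show that `prime' cannot be weakened to `reduced'. On $\PP(1,\dots,1,2)$ they show that `Cartier' cannot be weakened to `$\Q$-Cartier'.

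(2) The normality of $X$ is needed too. Let $p=[1,\dots,1]\in\PP^n$, and replace $\OO_{\PP^n,p}$ by its subring $\C+\mathfrak m_p^2$. The resulting projective variety has one singular point. The power map descends to it, and the $n+1$ coordinate hyperplanes remain ample Cartier divisors.
\end{remark}

\begin{example}\label{ex1}
Fix $1\le s\le n-1$. Let $Y$ be a normal projective variety of dimension $n-s$, with an ample line bundle $L$ and an endomorphism $g$ such that $g^*L\simeq L^{\otimes q}$, $q>1$. Put $B=\bigoplus_{k\ge0}H^0(Y,L^{\otimes k})$ and
$$X=\Proj B[x_1,\dots,x_s],\qquad\deg x_i=1 .$$
Extending $g^*:B\to B$ by $x_i\mapsto x_i^q$ gives an endomorphism of $X$. The sheaf $\OO_X(1)$ is invertible, and the divisors $V_i=\{x_i=0\}$ satisfy (1) and (2) of Theorem \ref{ThA}. For $(Y,L)=(\PP^{n-s},\OO(2))$, the singular locus of $X$ is the vertex $\PP^{s-1}$. Thus $X\not\simeq\PP^n$ and $s=\dim\Sing X+1$.
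\end{example}

\begin{example}\label{ex2}
Let $m\ge2$ and let $X$ be the symmetric square of $\PP^m$, with the endomorphism induced by the power map. Let $u_i$ and $v_i$ $(1\le i\le m+1)$ be the coordinates on the two factors. The equations $u_iv_i=0$ define $s=m+1$ prime divisors $V_i\subset X$ satisfying (1) and (2) of Theorem \ref{ThA}. Here $X$ has quotient singularities and $\Sing X\simeq\PP^m$, so again $s=\dim\Sing X+1$. But $V_i$ has two branches at a general point of $\{u_i=v_i=0\}$, so it is not normal.
\end{example}

\section{Proofs of Theorems \ref{ThA} and \ref{ThB}}

Throughout this section $X$, $f$ and $V_1,\dots,V_s$ satisfy (1) and (2) of Theorem \ref{ThA}, with $V_1$ ample. The inequality on $s$ is not assumed before \ref{pfA}. Since $f^*V_1$ is a positive multiple of $V_1$, the morphism $f$ is finite. Comparing top self-intersection numbers gives $f^*V_i=qV_i$ whenever $V_i$ is ample. In particular $q\ge2$ is an integer.

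Let $D$ be a reduced divisor and $G$ a Weil divisor on a normal variety $Z$. We write $\E^p_D(G)$ for the reflexive sheaf which equals $\Omega^p_Z(\log D)\otimes\OO_Z(G)$ where $Z$ and $D$ are smooth, and we put $\E_D:=\E^1_D(0)$. Thus $\E^0_D(G)=\OO_Z(G)$. On $Z_\reg$, the sheaf $\E_D$ is the sheaf of logarithmic $1$-forms of \cite{Sa}, and $D$ is called {\it free} where $\E_D$ is locally free. For a finite surjective morphism, $\Tr$ denotes the trace of rational functions or forms, divided by the degree.

The next lemma and Lemma \ref{van}(1) are variants of the arguments of \cite{KT} and \cite{To}.

\begin{lemma}\label{split}
Let $g:Z\to Z$ be a finite surjective endomorphism of a normal variety, and $D$ a reduced divisor with $g^*D=QD$. For every Weil divisor $G$, the map $\Tr$ is an $\OO_Z$-linear left inverse of the composite
$$\E^p_D(G)\xrightarrow{\ g^*\ }g_*\E^p_D(g^*G)\ \subseteq\ g_*\E^p_D(g^*G+(Q-1)D).$$
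\end{lemma}

\begin{proof}
We must show that $\Tr$ maps the last sheaf into the first. By reflexivity we may work analytically near a general point of a prime divisor $\Gamma$, and so assume $G=0$. There $g$ is a disjoint union of maps $(t,y)\mapsto(t^e,y)$. If $\Gamma\not\subset D$, we use that the trace of a holomorphic form is holomorphic. If $\Gamma\subset D$, then $e=Q$, and the frame $dt/t,dy_1,dy_2,\dots$ is preserved by pullback up to constants. We conclude since $t^j$ has trace zero for $-Q<j<0$.
\end{proof}

\begin{lemma}\label{van}
Let $D\ne0$ be a sum of distinct ample divisors among the $V_i$.
\begin{itemize}
\item[(1)] If $L$ is Cartier and $L+D$ is ample, then $H^j(X,\E^p_D(L))=0$ for all $j>0$ and $p\ge0$.
\item[(2)] The residue of a local section of $\E_D$ along a component $V$ of $D$ is regular on the normalization of $V$.
\item[(3)] Let $X^\circ\subseteq X$ be open, with complement of codimension $\ge3$, and assume $H^1(X^\circ,\E_D)=0$. Let $S\subseteq X^\circ$ be a general complete intersection surface in $X$ $($so $S=X$ if $n=2)$. Then for every Cartier divisor $\Gamma$ on $X^\circ$ we have $\Gamma_{|S}\equiv\sum_{V_i\le D}\lambda_i{V_i}_{|S}$ with $\lambda_i\in\Q$.
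\end{itemize}
\end{lemma}

\begin{proof}
(1) Put $g=f^k$ and $Q=q^k$. By Lemma \ref{split}, our group injects into
$$H^j\bigl(X,\E^p_D(-D)\otimes\OO_X(g^*(L+D))\bigr).$$
Choose $\varepsilon>0$ with $L+D-\varepsilon D$ ample. Then $g^*(L+D)-\lfloor\varepsilon Q\rfloor D$ is ample, so the displayed group is zero for $k\gg0$ by Fujita's vanishing theorem \cite[Theorem 1.4.35]{La}.

(2) Let $\nu:V'\to V$ be the normalization, and $f':V'\to V'$ the lift of $f_{|V}$. As $\E_D$ is coherent, there is a smallest effective Weil divisor $P$ on $V'$ with $\Res(\E_D)\subseteq\nu_*\OO_{V'}(P)$. The formula $\Res(f^*\alpha)=q\,f'^*\Res(\alpha)$ shows that $f'^*P\le P$. For the ample divisor $L=\nu^*(V_{|V})$ we have $f'^*L\sim qL$, and hence $f'^*P\cdot L^{n-2}=q\,P\cdot L^{n-2}$. Therefore $P=0$.

(3) Let $\gamma_a$ and $t_{i,a}$ be local equations of $\Gamma$ and $V_i$ on an open cover of $X^\circ$. By assumption $d\log(\gamma_a/\gamma_b)=\alpha_a-\alpha_b$ for some local sections $\alpha_a$ of $\E_D$. By (2), the residues of the $\alpha_a$ along $V_i$ glue to a regular function on the normalization of $V_i$, defined outside a subset of codimension $\ge2$. This function is a constant $\lambda_i\in\C$. The forms $\alpha_a-\sum\lambda_i\,d\log t_{i,a}$ have no poles, so
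$$c_1(\Gamma)=\sum\lambda_ic_1(V_i)\quad\text{in }H^1(X^\circ\cap X_\reg,\Omega^1).$$
Hence $\Gamma\cdot C=\sum\lambda_iV_i\cdot C$ for every smooth projective curve $C\subset X^\circ\cap X_\reg$. This applies to the general member of any very ample linear system on $S$. Such curves span $N^1(S)$, on which the intersection form is non-degenerate. So the class of $\Gamma_{|S}$ lies in the complex span, and hence in the rational span, of the classes ${V_i}_{|S}$.
\end{proof}

\begin{proposition}\label{pic}
We have $\Pic X=\Z H$ with $H$ ample and $f^*H\sim qH$. Write $V_i\sim d_iH$. Then $d_i\ge1$ and $\sum d_i\le n+1$. If $\sum d_i=n+1$, then $(X,\OO_X(H))\simeq(\PP^n,\OO(1))$.
\end{proposition}

\begin{proof}
Let $L$ be a Cartier divisor. Lemma \ref{van}(1) and (3), with $D=V_1$ and $X^\circ=X$, give $\lambda\in\Q$ such that $L'=L-\lambda V_1$ satisfies $L'\cdot V_1^{n-1}=L'^2\cdot V_1^{n-2}=0$. By the Hodge index theorem this means $L'\equiv0$ (cf.~\cite[Theorem 9.6.3]{Kl}). So $X$ has Picard number one. If $L\equiv0$, then Lemma \ref{van}(1) gives $h^0(L)=\chi(L)=\chi(\OO_X)=1$, and thus $L\sim0$. This proves the first assertion, and shows that every $V_i$ is ample.

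Put $d=\sum d_i$. By Lemma \ref{van}(1) with $D=\sum V_i$, the polynomial $\chi(\OO_X(kH))$ equals $1$ at $k=0$ and vanishes for $-d<k<0$. So $d\le n+1$. In the case of equality the polynomial is $\binom{k+n}{n}$, whence $H^n=1$ and $h^0(H)=n+1$. These two equalities characterize $(\PP^n,\OO(1))$ by \cite[Theorem 1.1]{KO}.
\end{proof}

From now on $R$ is the section ring of $H$, and $x_i\in R_{d_i}$ is an equation of $V_i$. An isomorphism $f^*\OO_X(H)\simeq\OO_X(qH)$ defines a finite injective homomorphism $\varphi:R\to R$ with $\varphi(R_k)\subseteq R_{qk}$. After rescaling the $x_i$ we have
$$\varphi(x_i)=x_i^q .$$

\begin{lemma}\label{ann}
Let $\F$ be a reflexive sheaf on $X$, and fix $i$. There is an integer $N$ such that $x_i^N$ annihilates
$$\bigoplus_{j\in\Z}H^1(X\setminus Z,\F(jH))$$
for every closed subset $Z\subset V_i$ of codimension $\ge3$ in $X$.
\end{lemma}

\begin{proof}
Let $Z_0$ be the set of points of $V_i$ at which $\F$ is not Cohen--Macaulay. It is closed, of codimension $\ge3$ in $X$. By the depth criterion for local cohomology,
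$$H^1(X\setminus Z,\F(jH))\hookrightarrow H^1(X\setminus(Z\cup Z_0),\F(jH))\simeq H^1(X\setminus Z_0,\F(jH)).$$
So we may take $Z=Z_0$. Since $\mathcal H^0_{Z_0}(\F)=\mathcal H^1_{Z_0}(\F)=0$, there is an exact sequence
$$H^1(X,\F(jH))\to H^1(X\setminus Z_0,\F(jH))\to H^0\bigl(X,\mathcal H^2_{Z_0}(\F)(jH)\bigr).$$
The first group is zero for $|j|\gg0$, by Serre vanishing and the lemma of Enriques--Severi--Zariski. The sheaf $\mathcal H^2_{Z_0}(\F)$ is coherent by Grothendieck's finiteness theorem \cite[VIII, Corollaire 2.3]{SGA2}, because $\F$ is $S_2$ and $Z_0$ has codimension $\ge3$. It is supported in $V_i$, so a power of $x_i$ kills it. The lemma follows.
\end{proof}

\begin{setup}\label{pfB}
{\bf Proof of Theorem \ref{ThB}}
\end{setup}

If (b) holds, then $B$ is normal because $R$ is, and (a) follows. Assume (a). Fix $i$, put $V=V_i$ and $x=x_i$, and let $t$ denote a local equation of $V$.

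\begin{claim}\label{field}
There is a vector field $\xi\in H^0(X,T_X(-V))$ such that $(\xi(t)/t)_{|V}=1$ and $\xi$ preserves the ideal of every $V_j$.
\end{claim}

\begin{proof}
The set $\Sigma=\Sing V$ has codimension $\ge3$ in $X$. As $V$ is Cartier, $X$ is smooth along $V\setminus\Sigma$. Put $A=-(K_X+V)$, so that $T_X(-\log V)\simeq\E^{n-1}_V(A)$. On $X\setminus\Sigma$ we have an exact sequence
$$0\to\E^{n-1}_V(A-V)\to T_X(-V)\xrightarrow{\ \sigma\ }\OO_V\to0,\qquad\sigma(\xi)=(\xi(t)/t)_{|V}.$$
Put $g=f^k$, $Q=q^k$ and $U_k=X\setminus g^{-1}(\Sigma)$. By Lemma \ref{split}, the composite
\begin{multline*}
H^1(X\setminus\Sigma,\E^{n-1}_V(A-V))\to H^1(U_k,\E^{n-1}_V(g^*A-QV))\\
\xrightarrow{\ x^{Q-1}\ }H^1(U_k,\E^{n-1}_V(g^*A-V))
\end{multline*}
is injective.

Let $rK_X$ be Cartier. For every $k$, the class of $g^*A$ lies in the $r$-torsion subgroup of $\Cl(X)/\Pic X$. This subgroup is finite. Indeed, $\Cl(X)/\Pic X$ is the quotient of the Picard group of a resolution, which has finite $r$-torsion, by a finitely generated subgroup. Hence, up to twists by multiples of $H$, only finitely many sheaves $\E^{n-1}_V(g^*A-QV)$ occur as $k$ varies. Moreover $g^{-1}(\Sigma)$ lies in $V$ and has codimension $\ge3$ in $X$. By Lemma \ref{ann}, the second arrow above is zero for $k\gg0$. Therefore $H^1(X\setminus\Sigma,\E^{n-1}_V(A-V))=0$. So $T_X(-V)$ has a section $\xi_0$ over $X\setminus\Sigma$ with $\sigma(\xi_0)=1$. It extends to $X$ by reflexivity.

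Now define a derivation of $\OO_X$ by
$$\xi(h):=q^{-1}\Tr\bigl(\xi_0(f^*h)\bigr).$$
By Lemma \ref{split} with $p=0$, $D=V_j$ and $G=-V_j$, the trace preserves the ideal of each $V_j$. In particular $\xi$ is a section of $T_X(-V)$. The function $\xi_0(f^*t)/f^*t$ equals $q$ on $V$, so $\xi(t)/t$ equals $1$ on $V$. Finally, if $h$ vanishes on $V_j$, then $f^*h$ vanishes there to order at least $q\ge2$. So $\xi_0(f^*h)$, and hence $\xi(h)$, vanishes on $V_j$.
\end{proof}

View $H^0(X,kV)$ as a space of rational functions. The field $\xi$ preserves it, and acts on $H^0(X,kV)/H^0(X,(k-1)V)$ as the scalar $-k$. Hence
$$H^0(X,kV)=B'_0\oplus\dots\oplus B'_k,\qquad B'_j:=\{h\in H^0(X,jV):\xi(h)=-jh\}.$$
By the Leibniz rule $B'=\bigoplus B'_j$ is a graded ring, and so
$$\bigoplus_{k\ge0}H^0(X,kV)=B'[x].$$

Evaluation at a point of $V=\Proj B'$ gives a graded homomorphism $B'\to\C[y]$. It is nonzero in every large degree $k$, since $|kV|$ is free. The induced homomorphism $B'[x]\to\C[y,x]$ has $x^k$ and $y^k$ in its image, so it defines a morphism $\ell:\PP^1\to X$ with $\deg\ell^*(kV)=k$. Thus $d_i=1$ and $R=B'[x]$. This holds for each $i$.

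For $j\ne i$, write $x_j/x=c+b$ with $c\in B'_0=\C$ and $b\in B'_1$. Both $x_j/x$ and $\xi(x_j/x)=-b$ vanish along $V_j$, so $c=0$. In other words $x_j$ lies in the subring $B'$ of $R$. Differentiating with respect to $x$, and letting $i$ vary, we obtain derivations $\partial_1,\dots,\partial_s$ of $R$, of degree $-1$, with
$$\partial_i(x_j)=\delta_{ij}.$$
By Taylor's formula, a non-negatively graded $\C$-algebra with a derivation $\partial$ of degree $-1$ and a homogeneous element $x$ such that $\partial x=1$ is the polynomial ring in $x$ over $\ker\partial$. So $R=(\ker\partial_1)[x_1]$, with $x_2,\dots,x_s\in\ker\partial_1$. The derivations $\partial_2,\dots,\partial_s$ kill $x_1$, so they descend to $R/(x_1)\simeq\ker\partial_1$. Induction on $s$ now gives (b). This proves Theorem \ref{ThB}.

\medskip

The next three lemmas prepare the proof of Theorem \ref{ThA}. Put $\hX=\Spec R$, and let $\hat f:\hX\to\hX$ be the finite morphism defined by $\varphi$.

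\begin{lemma}\label{supp}
Let $N\ne0$ be a finitely generated graded $R$-module, and $x$ a product of $m$ distinct elements among $x_1,\dots,x_s$. Suppose that there is an additive map $\tau:N\to N$ with
$$\tau(\varphi(r)u)=r\,\tau(u)\quad(r\in R,\ u\in N),\qquad\tau(x^{q-1}N)=N.$$
Then no irreducible component of $\Supp N$ lies in $\{x=0\}$, and $\dim N\ge m$.
\end{lemma}

\begin{proof}
By induction on $k$ we have $\tau^k(x^{q^k-1}N)=N$. Let $Z=\Supp N$, and let $Z'$ be the union of the components of $Z$ not contained in $\{x=0\}$. For $k\gg0$ the module $x^{q^k-1}N$ is supported on $Z'$. Hence
$$Z'\subseteq Z\subseteq\hat f^k(Z').$$
The finite morphism $\hat f^k$ preserves dimensions. By descending induction on $j$, the inclusion $Z'\subseteq\hat f^k(Z')$ therefore forces $\hat f^k$ to permute the $j$-dimensional components of $Z'$. So $\hat f^k(Z')=Z'$ and $Z=Z'$.

For the inequality we use induction on $m$, the case $m=0$ being trivial. Let $x_i$ be a factor of $x$. The module $N/x_iN$ is nonzero by the graded Nakayama lemma, and its dimension is less than $\dim N$ by the first part. The map $u\mapsto\tau(x_i^{q-1}u)$ preserves $x_iN$. The induced map on $N/x_iN$ satisfies the hypotheses for the product $x/x_i$. Thus $\dim N/x_iN\ge m-1$.
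\end{proof}

\begin{lemma}\label{RR}
Let $W\subseteq X$ be a closed subvariety, and $\Sigma\subsetneq W$ a closed subset of dimension $\le\delta$. Let $\F$ be a coherent sheaf on $W$, locally free of rank $r$ on $W\setminus\Sigma$. Assume that $\ch_j(\F)=0$ in $H^{2j}(W\setminus\Sigma,\Q)$ for $0<j<\dim W-\delta$. Then the polynomial
$$\chi(\F(kH))-r\,\chi(\OO_W(kH))$$
has degree $\le\delta$ in $k$. $($For $\delta=-1$ this means that it is zero.$)$
\end{lemma}

\begin{proof}
Let $\tau_W(\F)\in H_*(W,\Q)$ be the Riemann--Roch class of Baum--Fulton--MacPherson \cite[\S\S18.2, 18.3, 19.1]{Ful}. It satisfies $\chi(\F(kH))=\int e^{kH}\cap\tau_W(\F)$ and commutes with restriction to open subsets. The class $\beta=\tau_W(\F)-r\,\tau_W(\OO_W)$ restricts to
$$(\ch(\F)-r)\cap\tau_{W\setminus\Sigma}(\OO)\ \in\ H^{BM}_*(W\setminus\Sigma,\Q).$$
By assumption, this has no component in $H^{BM}_{2i}$ for $i>\delta$. For such $i$, the restriction $H_{2i}(W,\Q)\to H^{BM}_{2i}(W\setminus\Sigma,\Q)$ is injective, because $H_{2i}(\Sigma,\Q)=0$. So $\beta$ has no component in $H_{2i}(W,\Q)$ for $i>\delta$.
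\end{proof}

\begin{lemma}\label{free}
Let $V\subset(\C^n,0)$ be a germ of free divisor through $0$. Assume that $(\C^n,V)$ is log canonical, and that the residues of logarithmic $1$-forms are holomorphic on the normalization of $V$. Then there is an isomorphism of germs
$$(\C^n,V)\simeq(\C^e,V_0)\times\C^{n-e},$$
where $e\ge1$ and $V_0$ has multiplicity $e$ at the origin. If $e\ge2$, then the germ $V_0$ is reducible.
\end{lemma}

\begin{proof}
The flow of a logarithmic vector field which is nonzero at the origin splits off a factor $\C$. So we can find a product decomposition in which all logarithmic vector fields of $V_0\subset\C^e$ vanish at the origin. The hypotheses pass to $V_0$. By Saito's criterion \cite[(1.8)]{Sa}, a reduced equation $h$ of $V_0$ is the determinant of the $e\times e$ matrix formed by a basis of these fields. Its entries lie in the maximal ideal $\mathfrak m$, so $V_0$ has multiplicity $\ge e$. By log canonicity the multiplicity is exactly $e$.

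Suppose that $e\ge2$ and $V_0$ is irreducible. Consider the residue sequence
$$0\to\Omega^1_{\C^e,0}\to\Omega^1_{\C^e,0}(\log V_0)\to M\to0 .$$
The first map is given by the same matrix, up to transposition. Hence $\dim_\C M/\mathfrak mM=e$, and $M$ is Cohen--Macaulay of dimension $e-1$. Also $M$ contains $1=\Res(dh/h)$ and is contained in the normalization of $\OO_{V_0,0}$, which is a local ring.

In general linear coordinates, the projection $y'=(y_1,\dots,y_{e-1}):V_0\to\C^{e-1}$ is finite of degree $e$. So $M$ is free of rank $e$ over $\C\{y'\}$, and comparing codimensions gives $(y')M=\mathfrak mM$. In particular
$$y_e=\sum_{i<e}b_iy_i\quad\text{on }V_0,\qquad b_i\in M .$$
Replacing $y_e$ by $y_e-\sum b_i(0)y_i$, we get $|y_e|=o(|y'|)$ on $V_0$. So the tangent cone of $V_0$ is supported on $\{y_e=0\}$, that is, $h\in\C\,y_e^e+\mathfrak m^{e+1}$. For the weights $(e,\dots,e,e+1)$, the order of $h$ is then at least $e(e+1)$. This exceeds the sum $e^2+1$ of the weights, contradicting log canonicity.
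\end{proof}

\begin{setup}\label{pfA}
{\bf Proof of Theorem \ref{ThA}}
\end{setup}

Put $D=\sum_{i=1}^sV_i$ and $\delta=\dim\Sing X$, so that $\delta\le s-2$. Away from its vertex, the normal variety $\hX$ is a $\C^*$-bundle over $X$. Hence
\begin{equation}\label{dim}
\dim\Sing\hX\ \le\ \delta+1\ \le\ s-1 .
\end{equation}

\begin{claim}\label{cm}
The following hold.
\begin{itemize}
\item[(1)] The ring $R$ and the sheaf $\E_D$ are Cohen--Macaulay.
\item[(2)] Each $V_i$ is a free divisor on $X_\reg$.
\item[(3)] $X$ has rational singularities.
\end{itemize}
\end{claim}

\begin{proof}
Let $x$ be a product of $m\ge1$ distinct $x_i$, and let $\hD=\{x=0\}\subset\hX$. Let $M$ be the graded $R$-module of sections of $\E^p_{\hD}(0)$, with $p=0$ or $1$. Put
$$N_j=\Ext^j_R(M,\omega^\bullet_R),\qquad j\ne-(n+1),$$
where $\omega_R^\bullet$ is the normalized graded dualizing complex. The union of the supports of the $N_j$ is the locus where $M$ is not Cohen--Macaulay. It lies in $\Sing\hX\cup\hD$.

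By Lemma \ref{split}, the composite
$$M\xrightarrow{\ \hat f^*\ }\varphi_*M\xrightarrow{\ \varphi_*(x^{q-1})\ }\varphi_*M$$
is split injective. Duality for the finite morphism $\hat f$ identifies $\Ext^j_R(\varphi_*M,\omega_R^\bullet)$ with $\varphi_*N_j$. Dualizing, we get an $R$-linear map $\tau:\varphi_*N_j\to N_j$ with $\tau(x^{q-1}N_j)=N_j$. By Lemma \ref{supp}, the support of $N_j$ lies in $\Sing\hX$, and has dimension $\ge m$ unless it is empty.

Over an open subset of $X$ on which $H$ is trivial, $\E_{\hD}$ is the direct sum of $\OO$ and the pullback of the corresponding sheaf on $X$. Taking $x=x_i$, we see that $\E_{V_i}$ is Cohen--Macaulay, hence locally free, on $X_\reg$. This is (2). Taking $x=x_1\cdots x_s$ and using \eqref{dim}, we get $N_j=0$ for all $j\ne-(n+1)$. This is (1).

For (3), keep $x=x_1\cdots x_s$. Let $\omega'\subseteq\omega_R$ be the graded submodule of forms which are regular on a resolution of $\hX$. The trace of $\hat f$ preserves $\omega_R$ and $\omega'$, so it induces a map $\tau$ on $N=\omega_R/\omega'$. The ramification divisor of $\hat f$ is at least $(q-1)\hD$. So for $\eta\in\omega_R$ we have $\hat f^*\eta\in x^{q-1}\omega_R$, while $\Tr(\hat f^*\eta)=\eta$. Thus $\tau(x^{q-1}N)=N$. As $N$ is supported in $\Sing\hX$, Lemma \ref{supp} and \eqref{dim} give $N=0$. Together with (1), this is Kempf's criterion for rational singularities (cf.~\cite[Theorem 5.10, Lemma 5.12]{KM}).
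\end{proof}

\begin{claim}\label{qfac}
Every Weil divisor $\Gamma$ on $X$ is $\Q$-linearly equivalent to a rational multiple of $H$.
\end{claim}

\begin{proof}
A two-dimensional rational singularity has finite class group \cite[Proposition 17.1]{Li}. So, after replacing $\Gamma$ by a multiple, it is Cartier on an open set $X^\circ$ whose complement has codimension $\ge3$. Since $\E_D$ is Cohen--Macaulay, $H^1(X^\circ,\E_D)=H^1(X,\E_D)$, which is zero by Lemma \ref{van}(1). By Lemma \ref{van}(3), there are integers $b>0$ and $c$ such that $b\Gamma-cH$ is numerically trivial on a general complete intersection surface $S$. Since $R$ is Cohen--Macaulay, $H^1(S,\OO_S)=0$. Hence $(b\Gamma-cH)_{|S}$ is torsion.

On a normal projective variety of dimension $\ge3$, restriction to a general very ample divisor is injective on class groups, by Ravindra--Srinivas \cite[Theorem 1]{RS}. So $\Cl(X)\to\Cl(S)$ is injective, and the claim follows.
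\end{proof}

In particular $K_X$ is $\Q$-Cartier. Since $f^*H\sim qH$ and $f^{-1}(D)=D$, the pair $(X,D)$ is log canonical by Broustet--H\"oring \cite[Corollary 3.3]{BH14}. Write
$$-(K_X+D)\sim_\Q aH,\qquad K_X+D=f^*(K_X+D)+\Delta,$$
where $\Delta\ge0$ is the part of the ramification divisor outside $D$. Then $\Delta\sim_\Q(q-1)aH$, so $a\ge0$. We show that every $V_i$ is normal, treating $a=0$ and $a>0$ separately.

\begin{setup}
{\bf The case $a=0$.}
Here $\Delta=0$. Put $U=X\setminus(\Sing X\cup f(\Sing X))$. Then $f^{-1}(U)\subseteq X_\reg$, and on $f^{-1}(U)$ the natural map $f^*\E_D\to\E_D$ is a map of vector bundles by Claim \ref{cm}(1). It is an isomorphism because $\Delta=0$.

We first check that $\ch_j(\E_D)=0$ in $H^{2j}(X_\reg,\Q)$ for $0<j<n-\delta$. Put $i=n-j$, so that $\delta<i<n$. Let $\alpha\in H_{2i}(X,\Q)$ be the class of an algebraic cycle with rational coefficients which restricts to $\ch_j(\E_D)\cap[X_\reg]$. By the projection formula, $f_*\alpha-q^n\alpha$ restricts to zero on $U$. Since $\dim(X\setminus U)<i$, we get $f_*\alpha=q^n\alpha$.

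On the other hand, fix a norm on $H_{2i}(X,\mathbb R)$. The norm of the class of an effective $i$-cycle is bounded by a constant times its degree. To see this, represent a basis of $H^{2i}(X,\mathbb R)$ by closed forms on a neighbourhood of $X$ in a projective space, and apply Wirtinger's theorem. Now $f^k_*$ multiplies the $H$-degree of an effective $i$-cycle by $q^{ki}$. Hence $q^{kn}\|\alpha\|=\|f^k_*\alpha\|=O(q^{ki})$, and $\alpha=0$. Poincar\'e duality on $X_\reg$ gives $\ch_j(\E_D)=0$.

By Lemma \ref{RR}, the polynomial
$$P(k)=\chi(\E_D(kH))-n\,\chi(\OO_X(kH))$$
has degree $\le\delta$. For $k>-s$, both sheaves have no higher cohomology, by Lemma \ref{van}(1). For $k<0$, both have no sections: pullback embeds $H^0(\E_D(kH))$ in $H^0(\E_D(q^lkH))$, which is zero for $l\gg0$. So $P$ vanishes at the $s-1$ integers $k$ with $-s<k<0$. As $s-1>\delta$, we have $P=0$. At $k=0$ this says
$$h^0(X,\E_D)=n .$$

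By Lemma \ref{van}(2), a global section of $\E_D$ has constant residues $\lambda_1,\dots,\lambda_s$. The residue theorem on a general complete intersection curve gives $\sum\lambda_id_i=0$. If all $\lambda_i$ vanish, the section is a regular $1$-form on $X_\reg$. Since $X$ has rational singularities, it extends to a resolution $\widetilde X$ by Kebekus--Schnell \cite[Corollary 1.8]{KS}. It is then zero, because $h^0(\Omega^1_{\widetilde X})=h^1(\OO_{\widetilde X})=h^1(\OO_X)=0$. Therefore $n\le s-1$. By Proposition \ref{pic}, $X=\PP^n$ and the $V_i$ are hyperplanes. In particular they are normal.
\end{setup}

\begin{setup}
{\bf The case $a>0$.}
Suppose that some $V=V_i$ is not normal. Being Cohen--Macaulay, $V$ is singular along a subvariety $Z$ of codimension two in $X$. The pair $(X,V)$ is log canonical. It is not purely log terminal at the generic point of $Z$, by \cite[Proposition 5.51]{KM}. So $Z$ is a log canonical centre. Let $W\subseteq Z$ be a minimal log canonical centre of $(X,V)$.

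Let $\nu:V'\to V$ be the normalization, and write $K_{V'}+\Theta=\nu^*((K_X+V)_{|V})$, where $\Theta\ge0$ is the different. The pair $(V',\Theta)$ is log canonical by adjunction (cf.~\cite{Kk}).

We use the vanishing theorem of Ambro and Fujino \cite[Theorems 8.1 and 11.1]{Fj}, in the following form. Let $(Y,\Theta_Y)$ be a projective log canonical pair, $L$ a Cartier divisor with $L-(K_Y+\Theta_Y)$ ample, and $T$ a reduced union of log canonical centres. Then $\OO_Y(L)$ and $\mathcal I_T\otimes\OO_Y(L)$ have no higher cohomology. Consequently $\OO_T(L)$ has no higher cohomology, and $H^0(Y,L)\to H^0(T,L)$ is surjective.

Since $a>0$, the divisor $kH-(K_X+V)\sim_\Q(k+a)H+(D-V)$ is ample for every integer $k>-s$. So for any non-empty union $T$ of log canonical centres of $(X,V)$, or of $(V',\Theta)$, we have
\begin{equation}\label{chi}
\chi(\OO_T)=1,\qquad\chi(\OO_T(kH))=0\quad(-s<k<0).
\end{equation}
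Taking $T=W$, we find $\dim W\ge s-1>\delta$. Hence $W^\circ:=W\cap X_\reg$ is not empty.

Let $p\in W^\circ$. By Claim \ref{cm}(2) and Lemma \ref{van}(2), Lemma \ref{free} applies at $p$, and gives $(X,V)\simeq(\C^e,V_0)\times\C^{n-e}$ near $p$. The log canonical centres of this germ are the branches at $p$ of those of $(X,V)$, since both are read off from a log resolution. By the product structure, each of them contains $\{0\}\times\C^{n-e}$. The latter is itself a centre, because $V_0$ has multiplicity $e$. By the minimality of $W$,
$$W=\{0\}\times\C^{n-e}\quad\text{near }p .$$
In particular $W^\circ$ is smooth and $e=\operatorname{codim}W\ge2$. The normalization $\nu$ is also a product near $p$. So $\nu^{-1}(W^\circ)$, with its reduced structure, is a finite \'etale cover of $W^\circ$. Its degree $m$ is the number of branches of $V_0$, and Lemma \ref{free} gives
$$m\ge2 .$$

Let $W'\subset V'$ be the closure of $\nu^{-1}(W^\circ)$. We check that $W'$ is a union of log canonical centres of $(V',\Theta)$. Blow up $W^\circ$ in $X_\reg$. The exceptional divisor $E$ is Cartier and has log discrepancy zero for $(X,V)$. Let $V''$ be the normalization of the strict transform of $V$. By adjunction, every component of $E_{|V''}$ has coefficient at least one in the crepant pullback of $\Theta$ to $V''$. So the closures of the images of these components in $V'$ are log canonical centres, and their union is $W'$.

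On $W^\circ$, the sheaf $\nu_*\OO_{W'}$ is a flat vector bundle of rank $m$, so its rational Chern classes vanish. By Lemma \ref{RR}, the polynomial
$$\chi(\OO_{W'}(kH))-m\,\chi(\OO_W(kH))$$
has degree $\le\delta$. By \eqref{chi} it has $s-1>\delta$ zeros, so it vanishes identically. But its value at $k=0$ is $1-m\ne0$. This contradiction shows that every $V_i$ is normal.
\end{setup}

We can now finish the proof. Since $K_X$ is $\Q$-Cartier and the $V_i$ are normal, Theorem \ref{ThB} gives $R=B[x_1,\dots,x_s]$ with $\deg x_i=1$. If $\Spec B$ had a singular point, then $\hX=\Spec B\times\mathbb A^s$ would have singular locus of dimension $\ge s$, contrary to \eqref{dim}. So the graded ring $B$ is regular, and therefore a polynomial ring. Thus $R=\C[X_1,\dots,X_{n+1}]$, with all $X_j$ homogeneous and $X_i=x_i$ for $i\le s$.

The point of $X$ at which only $X_j$ is nonzero is not a base point of $|kH|$ for any large $k$. So $\deg X_j$ divides every large $k$, and equals one. Hence $X=\PP^n$ and $V_i=\{X_i=0\}$. The formula for $f$ follows from $\varphi(x_i)=x_i^q$. This proves Theorem \ref{ThA}.

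\end{document}
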